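# A complete solution of the purely large problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabe and Ruiz asked for which closed operator convex cones of completely positive maps absorption of extensions is characterised by pure largeness. They proved that this holds for the residually nuclear maps over a *finite* topological space. We answer their question completely: a cone has this property if and only if its maps are residually nuclear with respect to the cone's own ideal map. In particular, their theorem holds over every topological space, with no nuclearity, exactness or pure infiniteness assumption on the algebras. We also prove versions of Kirchberg's Weyl–von Neumann theorem and of the corona factorisation criterion for arbitrary primitive ideal spaces.

## 1. Introduction

### 1.1. The problem

Throughout, $A$ is a separable C\*-algebra and ideals are closed and two-sided. A *cone* means a closed operator convex cone. This is a non-empty, point-norm closed, convex cone $\mathscr C$ of completely positive (c.p.) maps $A\to B$ which contains, with $\phi$, all maps
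$$\sum_{i,j=1}^n b_i^*\,\phi(a_i^*\,\cdot\,a_j)\,b_j\qquad(a_i\in A,\ b_i\in B).\tag{1}$$

An *ideal map* is a map $\Theta$ from the ideals of $A$ to the ideals of $B$ that preserves all suprema; in particular $\Theta(0)=0$. We write $\Theta(a)=\Theta(\overline{AaA})$. Every cone has an ideal map $\Theta_{\mathscr C}$, where $\Theta_{\mathscr C}(I)$ is the ideal generated by $\bigcup_{\phi\in\mathscr C}\phi(I)$.

Consider an extension
$$\mathfrak e:\quad 0\to B\to E\xrightarrow{\,p\,}A\to0 .$$
Following [GR, Definition 4.9], it is *$\Theta$-purely large* if, for each $x\in E$, the algebra $\overline{x^*Bx}$ contains a $\sigma$-unital stable C\*-subalgebra that is full in $\Theta(p(x))$. It suffices to consider $x\ge0$.

Suppose $B$ is $\sigma$-unital and stable. A representation $\Phi:A\to\mathcal M(B)$ is *weakly in* $\mathscr C$ if $b^*\Phi(\cdot)b\in\mathscr C$ for all $b\in B$. We say that $\mathfrak e$ *absorbs* $\Phi$ if it absorbs the trivial extension defined by $\Phi$. The *purely large problem* [GR, Question 4.11] asks for which countably generated cones $\mathscr C$ the following statements hold for every $\mathfrak e$.

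* **(Q1)** $\mathfrak e$ absorbs every representation weakly in $\mathscr C$ if and only if it is $\Theta_{\mathscr C}$-purely large and absorbs the zero representation.
* **(Q2)** (For $A$ unital and $\Theta_{\mathscr C}(A)=B$.) A unital $\mathfrak e$ absorbs every unital representation weakly in $\mathscr C$ if and only if it is $\Theta_{\mathscr C}$-purely large.

### 1.2. Previous results

To my knowledge, the best previous positive answers are the following.

1. The cone of all nuclear maps: Elliott and Kucerovsky [EK], with Gabe's correction [G1] in the non-unital case.
2. The residually $X$-nuclear maps, for $X$ **finite**, $A$ lower semicontinuous, and $B$ continuous with all $B(U)$ $\sigma$-unital: Gabe and Ruiz [GR, Theorem 6.11].
3. All cones, when $A$ and $B$ are separable and nuclear and $B$ is strongly purely infinite [GR, Proposition 4.18]. By the recent preprint [O], "strongly" can be omitted.

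Later work of Gabe [G3] and of Ng and Wang [NW] gives domination and classification theorems for arbitrary ideal lattices. These assume exactness or nuclearity of $A$, and $\mathcal O_\infty$-stability of the algebras or maps involved. Szabó's ideal-related uniqueness theorem [Sz] takes absorption as a hypothesis.

### 1.3. New results

For an ideal map $\Theta$, let $\mathscr N_\Theta$ be the set of c.p. maps $\phi:A\to B$ such that, for every ideal $I$ of $A$,
$$\phi(I)\subseteq\Theta(I)\quad\text{and the induced map } A/I\to B/\Theta(I)\text{ is nuclear.}$$
This is a cone, because the nuclear maps form a cone.

**Theorem A.** *Let $A$ be separable, let $B$ be $\sigma$-unital and stable, and let $\mathscr C$ be a countably generated cone with ideal map $\Theta$. The following are equivalent.*

1. *$\mathscr C$ satisfies* (Q1).
2. *For every $\phi\in\mathscr C$ and every ideal $I$ of $A$, the induced map $A/I\to B/\Theta(I)$ is nuclear.*
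3. *$\mathscr C=\mathscr N_\Theta$.*

*If $A$ is unital and $\Theta(A)=B$, these are also equivalent to* (Q2).

Thus, if $A$ **or** $B$ is nuclear, the answer is positive for every countably generated cone. If $A$ is exact, it is positive exactly for the cones consisting of nuclear maps, since nuclearity then passes to the induced maps [GR, Remark 5.25].

An *$X$-C\*-algebra* is a C\*-algebra $A$ with an order-preserving map $U\mapsto A(U)$ from the open subsets of $X$ to its ideals. It is *lower* (respectively *upper*) *semicontinuous* if this map preserves all infima (respectively suprema). In the lower semicontinuous case, each $a\in A$ has a smallest open set $U_a$ with $a\in A(U_a)$. A nuclear map $\phi:A\to B$ is *residually $X$-nuclear* if $\phi(A(U))\subseteq B(U)$ and $A/A(U)\to B/B(U)$ is nuclear for all $U$.

**Corollary B.** *Let $X$ be any topological space. Let $A$ be a separable, lower semicontinuous $X$-C\*-algebra. Let $B$ be a $\sigma$-unital, stable, upper semicontinuous $X$-C\*-algebra in which every $B(U)$ has a full element. Then the cone of residually $X$-nuclear maps is countably generated, has ideal map $a\mapsto B(U_a)$, and satisfies* (Q1). *It satisfies* (Q2) *if $A$ is unital and $B(U_1)=B$.*

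This removes from [GR, Theorem 6.11] both the finiteness of $X$ and the lower semicontinuity of $B$.

The core result needs no hypothesis on $B$. Let $\mathscr D(\mathfrak e)$ be the set of c.p. maps $\phi:A\to B$ for which there is a net $(v_\lambda)$ in $B$ with
$$v_\lambda^*xv_\lambda\to\phi(p(x))\qquad\text{for all }x\in E.\tag{2}$$
Say that $\mathfrak e$ has *$\Theta$-comparison* if $b\precsim x$ (Cuntz subequivalence in $E$) whenever $x\in E_+$ and $b\in\Theta(p(x))_+$.

**Theorem C.** *Let $A$ be separable, let $B$ be any C\*-algebra, and let $\Theta$ be any ideal map.*

1. *The ideal map of $\mathscr N_\Theta$ is $\Theta$, and $\mathscr N_\Theta\subseteq\mathscr C$ for every cone $\mathscr C$ with $\Theta\le\Theta_{\mathscr C}$.*
2. *An extension $\mathfrak e$ of $A$ by $B$ has $\Theta$-comparison if and only if $\mathscr N_\Theta\subseteq\mathscr D(\mathfrak e)$.*

Theorem D in Section 7 determines the separable stable $B$ for which pure largeness reduces to essentiality, and those for which it reduces to fullness.

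### 1.4. Method and credit

The main new step is Proposition 3.2. It constructs enough maps in $\mathscr N_\Theta$ as limits of Riemann sums $\sum_i\rho_i(\cdot)b_i$ over the pure state space. These sums can be made subordinate to any open cover, and their errors are controlled by $\|\sum b_i\|$, independently of the number of terms. This replaces the induction over the points of $X$ in [GR]. Earlier selection theorems, based on Michael's theorem and covering commutative or nuclear targets, are in [G2] and the work of Kirchberg and coauthors cited there.

Section 4 follows the Hahn–Banach method of Kirchberg and Rørdam [KR2, Proposition 4.2]; see also [GR, Theorem 2.18] and [G2, Theorem 2.5]. We pass to a factor representation to avoid assuming exactness. The use of excision comes from Kirchberg and [EK]. The comparison form of classical pure largeness is due to Carrión, Gabe, Schafhauser, Tikuisis and White; see [BG]. Lemmas 2.2, 6.1 and 6.2 are versions of standard arguments of Voiculescu, Arveson, Kasparov, [EK] and [GR], included for completeness.

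## 2. Preliminaries

We use two standard facts.

**(F1)** A positive element of the ideal generated by a set $S\subseteq B_+$ is a limit of finite sums $\sum r_i^*s_ir_i$ with $s_i\in S$ and $r_i\in B$.

**(F2)** For $b\in B_+$ and $x\in E_+$, each of the following is equivalent to $b\precsim x$ (see [Rø, Proposition 2.4]):

* $b$ is a limit of elements $v^*xv$ with $v\in B$;
* $b$ is a limit of elements $v^*v$ with $v\in\overline{xB}$;
* for each $\delta>0$ there is $v\in\overline{xB}$ with $v^*v=(b-\delta)_+$.

**Lemma 2.1.** *Let $\mathscr C$ be a cone.*

1. *For $\psi\in\mathscr C$ and $a,a'\in A$, the map $\psi(a\cdot a')$ is in the linear span of $\mathscr C$.*
2. *For each ideal $J$ of $B$, the set $\{a:\psi(a)\in J\text{ for all }\psi\in\mathscr C\}$ is an ideal of $A$.*
3. *$\Theta_{\mathscr C}(a)$ is generated by $\{\psi(a):\psi\in\mathscr C\}$. If $a\geq0$, this set is dense in $\Theta_{\mathscr C}(a)_+$.*
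4. *If $\mathscr C$ is countably generated, every $\Theta_{\mathscr C}(I)$ has a full element.*

*Proof.* Using approximate units in (1), we see that $\mathscr C$ contains $b^*\psi(\cdot)b$ and $\psi(a^*\cdot a)$. Polarisation gives part 1. The set in part 2 is therefore a closed subspace $I$ with $AIA\subseteq I$, hence an ideal. Part 3 follows from part 2 and (F1).

For part 4, note that the c.p. maps sending $I$ into a given ideal form a cone. So if $(\psi_n)$ generates $\mathscr C$, the separable set $\bigcup_n\psi_n(I)$ generates $\Theta_{\mathscr C}(I)$. ∎

By part 3, $\Theta_{\mathscr C}(a)$ is the ideal denoted $\mathfrak B_{\mathscr C}(a)$ in [GR].

**Lemma 2.2.** *$\mathscr D(\mathfrak e)$ is a cone, and $\mathfrak e$ has $\Theta_{\mathscr D(\mathfrak e)}$-comparison. Every net as in (2) satisfies $gv_\lambda\to0$ for all $g\in B$.*

*Proof.* The last statement is (2) with $x=g^*g$. Clearly $\mathscr D(\mathfrak e)$ is closed and invariant under non-negative scalars. If $(v_\lambda)$ implements $\phi$ and $x_j\in E$ lifts $a_j$, then $\sum_jx_jv_\lambda b_j$ implements (1).

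Suppose $(w_\mu)$ implements $\psi$. For fixed $\lambda$ and $x$, both $v_\lambda^*xw_\mu$ and $w_\mu^*xv_\lambda$ tend to $0$. So suitable elements $v_\lambda+w_\mu$ implement $\phi+\psi$. Comparison follows from Lemma 2.1(3) and (F2). ∎

**Lemma 2.3.** *A $\Theta$-purely large extension has $\Theta$-comparison. The converse holds if every $\Theta(I)$ has a full element.*

*Proof.* Let $x\in E_+$ and $J=\Theta(p(x))$. Suppose $D\subseteq\overline{xBx}$ is stable and full in $J$. By (F1), any $b\in J_+$ is approximated by sums $\sum_{i=1}^n r_i^*d_i^*d_ir_i$ with $d_i\in D$. Take isometries $s_i\in\mathcal M(D)$ with orthogonal ranges. The sum equals $v^*v$ for $v=\sum(s_id_i)r_i\in\overline{xB}$. Hence $b\precsim x$.

Conversely, assume $\Theta$-comparison and let $b\in J_+$ be full. Let $(\delta_n)$ list the numbers $1/k$, each infinitely often, and put $x_0=x$. Given $x_{n-1}\in E_+$ with $p(x_{n-1})=p(x)$, choose $w\in\overline{x_{n-1}B}$ with $w^*w=(b-\delta_n)_+$. Set
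$$y_n=(ww^*-\delta_n)_+,\qquad e_n=\min(ww^*/\delta_n,1),\qquad x_n=(1-e_n)x_{n-1}(1-e_n).$$
Then $x_n,y_n\in\overline{x_{n-1}Ex_{n-1}}$, $x_ny_n=0$, and $p(x_n)=p(x)$.

So the $y_n$ are pairwise orthogonal elements of $\overline{xBx}$. Moreover, $\overline{y_nB}\cong\overline{(b-2\delta_n)_+B}$ as Hilbert modules. For $y=\sum2^{-n}y_n$, the module $H=\overline{yB}=\bigoplus_n\overline{y_nB}$ is therefore isomorphic to $\ell^2(H)$. Thus $\overline{yBy}\cong\mathcal K(H)$ is stable. It is also $\sigma$-unital and full in $J$. ∎

## 3. Riemann sums over the pure state space

Fix an ideal map $\Theta$. Let $\mathsf P$ be the pure state space of $A$, with the weak\* topology. For an ideal $I$, let $\mathsf P_I$ be the open set $\{\rho\in\mathsf P:\rho|_I\ne0\}$.

The canonical map $\mathsf P\to\operatorname{Prim}A$ is open [Di, 3.4.11]. So the image of an open set $N\subseteq\mathsf P$ corresponds to an ideal $I_N$, and
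$$I_N\subseteq I\iff N\subseteq\mathsf P_I .$$
Put $\theta(N)=\Theta(I_N)$. Then
$$\theta\Big(\bigcup_i N_i\Big)=\overline{\sum_i\theta(N_i)},\qquad\qquad N\subseteq\mathsf P_I\implies\theta(N)\subseteq\Theta(I).\tag{3}$$

A *partition* of $b\in B_+$ is a countable family $(N_i,b_i)$ such that each $N_i\subseteq\mathsf P$ is non-empty and open, $b_i\in\theta(N_i)_+$, and $\sum b_i=b$ in norm. The convergence is unconditional because the terms are positive. The sets $N_i$ may overlap or repeat. A *refinement* is obtained by replacing each $(N_i,b_i)$ with a partition $(N_{ij},b_{ij})_j$ of $b_i$ such that $N_{ij}\subseteq N_i$. A refinement is again a partition of $b$.

**Lemma 3.1.** *Let $\mathcal U$ be a family of non-empty open sets with union $N$. Every $b\in\theta(N)_+$ has a partition whose sets belong to $\mathcal U$.*

*Proof.* Given $\varepsilon>0$, by (3) there is a finite sum $J$ of ideals $\theta(U)$, $U\in\mathcal U$, with $\|b+J\|<\varepsilon$. Then $(b-\varepsilon)_+\in J$. Hence each of the positive elements
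$$c_1=(b-1)_+,\qquad c_k=\big(b-\tfrac1k\big)_+-\big(b-\tfrac1{k-1}\big)_+\quad(k\ge2)$$
lies in such a finite sum, and $\sum c_k=b$. Now split each $c_k$ using $(J_1+J_2)_+=(J_1)_++(J_2)_+$ [Pe, 1.5.9]. ∎

A *Riemann sum* of a partition $(N_i,b_i)$ is a map
$$R(a)=\sum_i\rho_i(a)b_i,\qquad\text{with tags }\rho_i\in N_i.$$
For real numbers $\lambda_i$ and any finite set of indices,
$$\Big\|\sum\lambda_ib_i\Big\|\le\sup|\lambda_i|\cdot\Big\|\sum b_i\Big\|.\tag{4}$$
So the series defining $R$ converges, and $R$ is a nuclear c.p. map.

**Proposition 3.2.** *Let $a_0\in A_+$, $\delta>0$ and $b\in\Theta((a_0-\delta)_+)_+$. There is $\phi\in\mathscr N_\Theta$ with $\phi(a_0)\ge\delta b$ and with the following property.*

$(\ast)$ *Suppose that an ideal $I_\rho$ with $\rho|_{I_\rho}\neq0$ is given for each $\rho\in\mathsf P$. Then $\phi$ is a point-norm limit of finite sums $\sum_j\rho_j(\cdot)b_j$ with $\rho_j\in\mathsf P$, $b_j\in\Theta(I_{\rho_j})_+$ and $\sum_jb_j\le b$.*

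*Proof.* Let $N=\{\rho\in\mathsf P:\rho(a_0)>\delta\}$. An irreducible representation that vanishes on $I_N$ has no vector state in $N$, so it vanishes on $(a_0-\delta)_+$. Hence $(a_0-\delta)_+\in I_N$, and $b\in\theta(N)$.

*Construction.* Let $a_1,a_2,\dots$ be dense in $A_{\rm sa}$. By Lemma 3.1 there are partitions $\mathcal P_1,\mathcal P_2,\dots$ of $b$ such that:

* each refines the previous one, and all their sets lie in $N$;
* for $k\le n$, the function $\rho\mapsto\rho(a_k)$ oscillates by at most $1/n$ on every set of $\mathcal P_n$.

For $a\in A_{\rm sa}$, let $o_n(a)$ be the supremum of the oscillations of $\rho\mapsto\rho(a)$ on the sets of $\mathcal P_n$. By density, $o_n(a)\to0$.

Let $R$ be a Riemann sum of $\mathcal P_n$, and $R'$ one of a refinement of $\mathcal P_n$. By (4), $\|R(a)-R'(a)\|\le o_n(a)\|b\|$. So the Riemann sums of the $\mathcal P_n$ converge point-norm to a c.p. map $\phi$ that does not depend on the tags. Moreover,
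$$\|\phi(a)-R'(a)\|\le2\,o_n(a)\|b\|\qquad(a\in A_{\rm sa})\tag{5}$$
for every Riemann sum $R'$ of every refinement of $\mathcal P_n$. All tags lie in $N$, so $\phi(a_0)\ge\delta b$.

*Membership in $\mathscr N_\Theta$.* Fix an ideal $I$. For each pair $(N_i,b_i)$ of $\mathcal P_n$, choose a tag that vanishes on $I$ if there is one. If there is none, choose any tag; in that case $N_i\subseteq\mathsf P_I$, so $b_i\in\Theta(I)$ by (3). Modulo $\Theta(I)$, the resulting Riemann sum involves only states of $A/I$. It therefore maps $I$ into $\Theta(I)$ and induces a nuclear map $A/I\to B/\Theta(I)$. Both properties pass to the limit $\phi$.

*Property $(\ast)$.* Cover each set $N_i$ of $\mathcal P_n$ by the sets $N_i\cap\mathsf P_{I_\rho}$, for $\rho\in N_i$, and refine using Lemma 3.1. Give the set $N_i\cap\mathsf P_{I_\rho}$ the tag $\rho$. By (3), the corresponding coefficients lie in $\Theta(I_\rho)$. Now apply (5) and truncate the series. ∎

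Every ideal $I$ is the supremum of the ideals generated by $(a_0-\delta)_+$, for $a_0\in I_+$ and $\delta>0$. Also, $\phi(a_0)\ge\delta b$ puts $b$ in the ideal generated by $\phi(a_0)$. This gives:

**Corollary 3.3.** *If a cone $\mathscr C$ contains all the maps constructed in Proposition 3.2, then $\Theta\le\Theta_{\mathscr C}$. In particular, the ideal map of $\mathscr N_\Theta$ is $\Theta$.*

## 4. Separation: proof of Theorem C(1)

We use three classical facts. Here $\odot$ is the algebraic tensor product.

* **(T1)** For a factor $M\subseteq\mathcal B(H)$, multiplication $M\odot M'\to\mathcal B(H)$ is injective [Ta, IV.4.20].
* **(T2)** The spatial norm is the smallest C\*-norm on the algebraic tensor product of two C\*-algebras [Ta, IV.4.19].
* **(T3)** If $\phi:A\to B$ is nuclear, then $\phi\otimes\mathrm{id}$ is bounded from $A\otimes_{\min}C$ to $B\otimes_{\max}C$ for every $C$ [BO, Lemma 3.6.10].

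By Corollary 3.3, it remains to show that $\Theta\le\Theta_{\mathscr C}$ implies $\mathscr N_\Theta\subseteq\mathscr C$. Suppose instead that $\phi\in\mathscr N_\Theta\setminus\mathscr C$.

**Step 1.** By the Hahn–Banach theorem there are finitely many $a_k\in A$ and $f_k\in B^*$ such that $\operatorname{Re}\sum_kf_k(\psi(a_k))$ is non-negative for $\psi\in\mathscr C$ and negative for $\psi=\phi$. Decompose the $f_k$ into positive functionals, move the scalars to the $a_k$, and take real parts. We may thus assume that $f_k\ge0$ and $a_k=a_k^*$.

Let $(\kappa,H,\xi)$ be the GNS triple of $\sum f_k$, and let $C=\kappa(B)'$. There are $c_k\in C_+$ with $f_k=\langle\kappa(\cdot)c_k\xi,\xi\rangle$. For c.p. $\psi:A\to B$ put
$$T_\psi=(\kappa\times\mathrm{id})\circ(\psi\otimes\mathrm{id}):A\otimes_{\max}C\to\mathcal B(H).$$
For the self-adjoint element $z=\sum a_k\otimes c_k$, the number $\langle T_\psi(z)\xi,\xi\rangle$ is non-negative for $\psi\in\mathscr C$ and negative for $\psi=\phi$. In particular, $T_\phi(z_-)\ne0$.

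We claim that $T_\psi(z_-)=0$ for $\psi\in\mathscr C$. For $y=\sum_j a_j'\otimes c_j'$ and $\eta\in H$,
$$\langle T_\psi(y^*zy)\eta,\eta\rangle=\sum_{i,j,k}\big\langle\kappa(\psi(a_i'^*a_ka_j'))\,c_k\,c_j'\eta,\ c_i'\eta\big\rangle .$$
Approximate each $c_j'\eta$ by a vector $\kappa(b_j)\xi$. The right side is then approximated by $\langle T_{\psi'}(z)\xi,\xi\rangle\geq0$, where $\psi'=\sum b_i^*\psi(a_i'^*\cdot a_j')b_j\in\mathscr C$. By continuity, $T_\psi(y^*zy)\ge0$ for all $y\in A\otimes_{\max}C$. Taking $y=z_-^{1/n}$ and letting $n\to\infty$ gives $-T_\psi(z_-)\geq0$. This proves the claim.

**Step 2.** Choose an irreducible representation $\beta\times\gamma$ of $B\otimes_{\max}C$ that vanishes on $\ker(\kappa\times\mathrm{id})$ but not on $(\phi\otimes\mathrm{id})(z_-)$. The centre of $\beta(B)''$ commutes with both $\beta(B)$ and $\gamma(C)$, so $\beta(B)''$ is a factor. Put
$$S_\psi=(\beta\times\gamma)\circ(\psi\otimes\mathrm{id}),\qquad L=\bigcap_{\psi\in\mathscr C}\ker S_\psi .$$
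Then $z_-\in L$ and $S_\phi(z_-)\neq0$. The closed subspace $L$ is an ideal of $A\otimes_{\max}C$, by Lemma 2.1(1) and the identity
$$S_\psi\big((a\otimes c)\,w\,(a'\otimes c')\big)=\gamma(c)\,S_{\psi(a\cdot a')}(w)\,\gamma(c').$$

**Step 3.** Let $J=\ker\beta$ and $K=\ker\gamma$. Let $I$ be the ideal $\{a:\psi(a)\in J\text{ for all }\psi\in\mathscr C\}$. We claim that
$$L\cap(A\odot C)=I\odot C+A\odot K .$$
The inclusion $\supseteq$ is clear. Modulo $A\odot K$, an element of the left side can be written as $\sum x_i\otimes y_i$ with the $\gamma(y_i)$ linearly independent. For $\psi\in\mathscr C$ we have $\sum\beta(\psi(x_i))\gamma(y_i)=0$. By (T1), each $\beta(\psi(x_i))$ is zero. Thus $x_i\in I$, which proves the claim.

So $(A\otimes_{\max}C)/L$ is a C\*-completion of $(A/I)\odot(C/K)$. By (T2), the image of $z_-$ in $(A/I)\otimes_{\min}(C/K)$ is zero.

On the other hand, $\Theta(I)\subseteq\Theta_{\mathscr C}(I)\subseteq J$. Hence $\phi$ induces a nuclear map $A/I\to B/J$. By (T3), $S_\phi$ factors through $(A/I)\otimes_{\min}(C/K)$. This gives $S_\phi(z_-)=0$, a contradiction. ∎

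**Corollary 4.1.** *If every $\Theta(I)$ has a full element, then $\mathscr N_\Theta$ is countably generated.*

*Proof.* Since $\operatorname{Prim}A$ is second countable, there are ideals $I_1,I_2,\dots$ such that every ideal is the supremum of some of them. Each $\Theta(I_k)$ is generated by the sets $\phi(I_k)$, $\phi\in\mathscr N_\Theta$. As it has a full element, countably many $\phi$ suffice. These maps, for all $k$ together, generate a subcone with ideal map $\Theta$. By Theorem C(1), this subcone is $\mathscr N_\Theta$. ∎

## 5. Domination: proof of Theorem C(2)

If $\mathscr N_\Theta\subseteq\mathscr D(\mathfrak e)$, then $\mathfrak e$ has $\Theta$-comparison by Corollary 3.3 and Lemma 2.2. For the rest of this section, assume that $\mathfrak e$ has $\Theta$-comparison.

**Lemma 5.1.** *Let $F\subseteq E_{\rm sa}$ be finite, $\varepsilon>0$ and $\rho\in\mathsf P$. There is an ideal $I_\rho$ with $\rho|_{I_\rho}\ne0$ and with the following property. For every $b\in\Theta(I_\rho)_+$, every finite $G\subseteq B$ and every $\eta>0$, there is $v\in B$ such that*
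$$\|v^*v-b\|<\eta,\qquad\|gv\|<\eta\quad(g\in G),$$
$$-\varepsilon\,v^*v\le v^*xv-\rho(p(x))\,v^*v\le\varepsilon\,v^*v\qquad(x\in F).\tag{6}$$

*Proof.* Write $x^\circ=x-\rho(p(x))1$ in the unitisation of $E$. By excision of pure states [AAP, Proposition 2.2], there is $d\in A_+$ with $\|d\|=\rho(d)=1$ and
$$\|d\,p(x)\,d-\rho(p(x))d^2\|<\varepsilon/4\qquad(x\in F).$$
Let $I_\rho$ be the ideal generated by $(d-\frac12)_+$. It satisfies $\rho|_{I_\rho}\neq0$, because $\rho((d-\frac12)_+)=\frac12$.

Let $b,G,\eta$ be given. Lift $d$ to a positive contraction $y_0\in E$. Let $(e_\mu)$ be an approximate unit of $B$ that is quasicentral in $E$, and put $y_\mu=(1-e_\mu)y_0(1-e_\mu)$. Then $p(y_\mu)=d$ and $gy_\mu\to0$ for $g\in B$. Also, $\|y_\mu x^\circ y_\mu\|$ tends to the quotient norm $\|p(y_0x^\circ y_0)\|$. So we can fix $y=y_\mu$ with
$$\|yx^\circ y\|<\varepsilon/4\quad(x\in F),\qquad2\|gy\|\,(\|b\|+\eta)^{1/2}<\eta\quad(g\in G).$$

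Comparison, applied to $(y-\frac12)_+$, gives $v\in\overline{(y-\frac12)_+B}$ with $\|v^*v-b\|<\eta$. Put $w=k(y)v$, where $k(t)=1/\max(t,\frac12)$. Then $v=yw$ and $w^*w\le4v^*v$. Therefore $\|gv\|\le\|gy\|\|w\|<\eta$, and
$$\pm v^*x^\circ v=\pm w^*(yx^\circ y)w\le\tfrac\varepsilon4\,w^*w\le\varepsilon\,v^*v.\qquad∎$$

Let $\phi$ and $b$ be as in Proposition 3.2. We show that $\phi\in\mathscr D(\mathfrak e)$.

Fix a finite set $F\subseteq E_{\rm sa}$ of contractions and $\varepsilon>0$. Take the ideals $I_\rho$ from Lemma 5.1. By $(\ast)$, there are $\rho_1,\dots,\rho_m\in\mathsf P$ and $b_j\in\Theta(I_{\rho_j})_+$ with $\sum b_j\le b$ and
$$\Big\|\phi(p(x))-\sum_{j=1}^m\rho_j(p(x))b_j\Big\|<\varepsilon\qquad(x\in F).$$

Let $\eta>0$. Choose $v_1,\dots,v_m$ successively by Lemma 5.1, applied to $\rho_j$, $b_j$ and $G=\{v_i^*x:i<j,\ x\in F\}$. Then $\|v_i^*xv_j\|<\eta$ for $i\ne j$ and $x\in F$. Summing the inequalities (6) gives
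$$\Big\|\sum_jv_j^*xv_j-\sum_j\rho_j(p(x))v_j^*v_j\Big\|\le\varepsilon\Big\|\sum_jv_j^*v_j\Big\|\le\varepsilon(\|b\|+m\eta).$$
Hence $v=\sum_jv_j$ satisfies
$$\|v^*xv-\phi(p(x))\|\le m^2\eta+\varepsilon(\|b\|+m\eta)+m\eta+\varepsilon\qquad(x\in F).$$
Since $\eta$ is chosen after $m$, the right side can be made smaller than $\varepsilon(\|b\|+2)$. Thus $\phi\in\mathscr D(\mathfrak e)$.

Corollary 3.3 now gives $\Theta\le\Theta_{\mathscr D(\mathfrak e)}$. By Theorem C(1), $\mathscr N_\Theta\subseteq\mathscr D(\mathfrak e)$. ∎

## 6. Absorption: proofs of Theorem A and Corollary B

From now on $B$ is $\sigma$-unital and stable. Let $\pi:\mathcal M(B)\to\mathcal M(B)/B$ be the quotient map, $\sigma:E\to\mathcal M(B)$ the canonical map, and $\tau$ the Busby map of $\mathfrak e$.

The extension $\mathfrak e$ absorbs $\Phi$ exactly when there are isometries $s_1,s_2\in\mathcal M(B)$ with $s_1s_1^*+s_2s_2^*=1$ and
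$$\sigma(x)-s_1\sigma(x)s_1^*-s_2\Phi(p(x))s_2^*\in B\qquad(x\in E).\tag{7}$$

Fix isometries $t_n\in\mathcal M(B)$ with $\sum t_nt_n^*=1$ strictly, and write $m^\infty=\sum t_nmt_n^*$. If $\Phi$ is weakly in a cone, then so is $\Phi^\infty$, since $b^*\Phi^\infty(\cdot)b=\sum(t_n^*b)^*\Phi(\cdot)(t_n^*b)$.

We need the following facts about a countably generated Hilbert module $H$ over a $\sigma$-unital stable algebra $B$. They are due to Kasparov, Brown, and Mingo and Phillips; see [La, 6.2, 7.3, 7.4].

* **(H1)** $H\oplus B\cong B$.
* **(H2)** If $H$ is full, then $\ell^2(H)\cong B$, and there are $y_n\in H$ with $\sum\langle y_n,y_n\rangle=1$ strictly.

**Lemma 6.1.** *Let $\Phi:A\to\mathcal M(B)$ be a representation.*

1. *If $\mathfrak e$ absorbs $\Phi^\infty$, then $\Phi$ is weakly in $\mathscr D(\mathfrak e)$.*
2. *Let $\Phi$ be weakly in $\mathscr D(\mathfrak e)$. If $\mathfrak e$ and $\Phi$ are unital, or if $\mathfrak e$ absorbs $0$, then $\mathfrak e$ absorbs $\Phi$.*

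*Proof.* For part 1, take $s_2$ as in (7) for $\Phi^\infty$. The sequence $(s_2t_nb)_n$ implements $b^*\Phi(\cdot)b$.

For part 2, first consider the unital case. An extension that absorbs $\Phi^\infty$ also absorbs $\Phi$, so we may replace $\Phi$ by $\Phi^\infty$. Then $\Phi(A)$ commutes with isometries $r_1,r_2$ satisfying $r_1r_1^*+r_2r_2^*=1$.

Put $\Psi=\Phi\circ p$. Choose $x_1=1,x_2,\dots\in E_{\rm sa}$ whose images span a dense subspace of $A$, and a strictly positive $h\in B$. A quasicentral approximate unit gives $f_n\in B_+$ with $\sum f_n^2=1$ strictly and $\sum_n\|[f_n,\Psi(x_k)]\|<\infty$ for all $k$ [Ar]. Consequently $\Psi(x_k)-\sum_nf_n\Psi(x_k)f_n\in B$.

By Lemma 2.2 we can choose $v_n\in B$ successively so that, for $k\le n$ and $m<n$,
$$\|v_n^*x_kv_n-f_n\Psi(x_k)f_n\|,\quad\|v_m^*x_kv_n\|,\quad\|hv_n\|\quad<\ 8^{-n}.$$
For $V_{l,N}=\sum_{n=l}^Nv_n$, the case $k=1$ gives
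$$\Big\|V_{l,N}^*V_{l,N}-\sum_{n=l}^Nf_n^2\Big\|\le\sum_{n\ge l}2n\,8^{-n}<\tfrac12 .$$
So these sums are bounded, and $V_{l,N}h$ and $hV_{l,N}$ tend to $0$ as $l\to\infty$, uniformly in $N$. Thus $V=\sum v_n$ converges strictly, and $\|V^*V-1\|\le\frac12$.

The difference $V^*\sigma(x_k)V-\sum_nf_n\Psi(x_k)f_n$ is an absolutely convergent series in $B$. Hence $V^*\sigma(x)V-\Psi(x)\in B$ for all $x\in E$. The isometry $W=V(V^*V)^{-1/2}$ therefore satisfies $\pi(W)^*\tau(\cdot)\pi(W)=\pi\circ\Phi$. This compression is multiplicative, so $\tau(a)\pi(W)=\pi(W\Phi(a))$ for all $a$. Now (7) holds with
$$s_1=1-WW^*+Wr_1W^*,\qquad s_2=Wr_2 .$$

Next suppose that $\mathfrak e$ absorbs $0$. Pass to the forced unitisations $\mathfrak e^\dagger$ and $\Phi^\dagger$, and let $\chi:A^\dagger\to\mathbb C$ be the canonical character. Since $\mathfrak e^\dagger$ absorbs $\chi(\cdot)1$, part 1 gives $\chi(\cdot)c\in\mathscr D(\mathfrak e^\dagger)$ for all $c\in B_+$.

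Let $\phi=b^*\Phi^\dagger(\cdot)b$, and let $(v_\lambda)$ implement $\phi|_A$. If $e\in A$ is a positive contraction with self-adjoint lift $\tilde e\in E$, then $(\tilde ev_\lambda)$ implements $\phi(e\cdot e)$ on $A^\dagger$. So
$$\phi(e\cdot e)+\chi(\cdot)\,\phi(1-e^2)\in\mathscr D(\mathfrak e^\dagger).$$
Along an approximate unit of $A$, these maps converge to $\phi$. Thus $\Phi^\dagger$ is weakly in $\mathscr D(\mathfrak e^\dagger)$. By the unital case $\mathfrak e^\dagger$ absorbs $\Phi^\dagger$, so $\mathfrak e$ absorbs $\Phi$. ∎

**Lemma 6.2.** *Let $\mathscr S$ be a countable subset of a cone $\mathscr C$. There is a representation $\Phi$ weakly in $\mathscr C$ such that each $\phi\in\mathscr S$ is a point-norm limit of maps $b^*\Phi(\cdot)b$. If $A$ is unital and $\Theta_{\mathscr C}(A)=B$, then $\Phi$ can be chosen unital.*

*Proof.* Let $A$ act by left multiplication on the countably generated module $H=\bigoplus_{\phi\in\mathscr S}A\otimes_\phi B$. The coefficient maps $a\mapsto\langle\zeta,a\zeta\rangle$ are limits of sums of maps (1), so they lie in $\mathscr C$. Each $\phi\in\mathscr S$ is a limit of coefficient maps. Add the zero representation on $B$ and apply (H1).

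In the unital case, enlarge $\mathscr S$ to a countable subset of $\mathscr C$ whose ranges generate $B$ as an ideal. This is possible because $B$ is $\sigma$-unital. Then $H$ is full, and we use the unital representation on $\ell^2(H)\cong B$. ∎

These two lemmas give the following.

**Proposition 6.3.** *For any cone $\mathscr C$, the extension $\mathfrak e$ absorbs every representation weakly in $\mathscr C$ if and only if it absorbs $0$ and $\mathscr C\subseteq\mathscr D(\mathfrak e)$. If $\mathfrak e$ is unital and $\Theta_{\mathscr C}(A)=B$, it absorbs every unital representation weakly in $\mathscr C$ if and only if $\mathscr C\subseteq\mathscr D(\mathfrak e)$.*

**Proof of Theorem A.** Condition 2 says that $\mathscr C\subseteq\mathscr N_\Theta$. By Theorem C(1), this is equivalent to condition 3.

By Lemma 2.1(4), every $\Theta(I)$ has a full element. Lemma 2.3 and Theorem C(2) therefore give
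$$\mathfrak e\text{ is }\Theta\text{-purely large}\iff\mathscr N_\Theta\subseteq\mathscr D(\mathfrak e).\tag{8}$$
Together with Proposition 6.3, this shows that condition 3 implies (Q1) and, where it applies, (Q2).

Conversely, assume (Q1). By Corollary 4.1, $\mathscr N_\Theta$ has a countable generating set. Apply Lemma 6.2 to this set to obtain $\Phi$ weakly in $\mathscr N_\Theta$. Let $\mathfrak f$ be the trivial extension defined by $\Lambda=\Phi^\infty\oplus0$.

The extension $\mathfrak f$ absorbs $0$ and $\Phi^\infty$. By Lemma 6.1(1), $\mathscr N_\Theta\subseteq\mathscr D(\mathfrak f)$, so $\mathfrak f$ is $\Theta$-purely large by (8). Now (Q1) and Proposition 6.3 give $\mathscr C\subseteq\mathscr D(\mathfrak f)$.

Evaluating (2) on the splitting of $\mathfrak f$ shows that every map in $\mathscr D(\mathfrak f)$ is a limit of maps $v^*\Lambda(\cdot)v$. These lie in $\mathscr N_\Theta$. Hence $\mathscr C\subseteq\mathscr N_\Theta$.

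If (Q2) is assumed instead, choose $\Phi$ unital and use $\Lambda=\Phi^\infty$ in the same argument. ∎

**Proof of Corollary B.** By lower semicontinuity, each ideal $I$ of $A$ has a smallest open set $U_I$ with $I\subseteq A(U_I)$. Since $U_I\subseteq U$ is equivalent to $I\subseteq A(U)$, the map $I\mapsto U_I$ preserves suprema. By upper semicontinuity of $B$, the formula $\Theta(I)=B(U_I)$ defines an ideal map.

If $\phi$ is residually $X$-nuclear, then $A/I\to A/A(U_I)\to B/B(U_I)$ is nuclear for every $I$, so $\phi\in\mathscr N_\Theta$. Conversely, every $\phi\in\mathscr N_\Theta$ is residually $X$-nuclear, because $\Theta(0)=0$ and $\Theta(A(U))\subseteq B(U)$. So the cone in question is $\mathscr N_\Theta$. Apply Theorem C(1), Corollary 4.1 and Theorem A. ∎

The cone of all $X$-equivariant c.p. maps contains $\mathscr N_\Theta$, and its members map $I$ into $\Theta(I)$. It therefore also has ideal map $\Theta$. So $\Theta$-pure largeness here is exactly the $X$-pure largeness of [GR, Definition 6.10].

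## 7. When essentiality or fullness suffices

We make two definitions.

* $\mathfrak e$ is *$\Theta$-essential* if $\Theta(p(x))\subseteq\overline{BxB}$ for all $x\in E$.
* $\mathfrak e$ is *$\Theta$-full* if $\pi(b^\infty)$ lies in the ideal generated by $\tau(a)$ whenever $a\in A_+$ and $b\in\Theta(a)_+$.

For simple $B$, with $\Theta(I)=B$ for all $I\neq0$, the first notion is ordinary essentiality.

**Theorem D.** *Let $B$ be separable and stable. Below, $A$ ranges over all separable C\*-algebras and $\Theta$ over all ideal maps.*

1. *$\Theta$-pure largeness and $\Theta$-essentiality coincide for all extensions by $B$ if and only if every hereditary subalgebra of $B$ without non-zero unital quotients is stable.*
2. *$\Theta$-pure largeness and $\Theta$-fullness coincide for all extensions by $B$ if and only if every ideal $J$ of $B$ has the corona factorisation property, meaning that every full projection in $\mathcal M(J)$ is equivalent to $1$.*

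Combined with Theorem A, these are absorption theorems. They are counterparts, for arbitrary ideal lattices, of [GR, Theorems 7.5 and 6.22], which build on Kirchberg's theorem and on [KN]. The condition in part 1 holds for the compact operators and for all purely infinite $B$ [KR1, Proposition 4.17 and Theorem 4.24].

*Proof.* Since $B$ is separable, pure largeness and comparison agree by Lemma 2.3.

*Comparison always implies both properties.* Essentiality follows from (F2), applied to $x^*x$.

For fullness, let $a\in A_+$ and $b\in\Theta(a)_+$. By Theorem C(1) and Lemmas 2.1(3) and 6.2, $b$ is approximated by elements $r^*\Phi(a)r$ with $r\in B$ and $\Phi$ weakly in $\mathscr N_\Theta$. Placing the nets (2) in the first summand shows that $\mathscr D(\mathfrak e)\subseteq\mathscr D(\mathfrak e\oplus0)$. So $\mathfrak e\oplus0$ absorbs $\Phi^\infty$, by Theorem C(2) and Lemma 6.1. The ideal generated by $\tau(a)$ therefore contains each $\pi((r^*\Phi(a)r)^\infty)$, and hence contains $\pi(b^\infty)$.

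*The "if" direction of part 1.* Let $\mathfrak e$ be $\Theta$-essential, $x\in E_+$ and $J=\Theta(p(x))$. Since $J\subseteq\overline{BxB}$, the hereditary subalgebra $D=\overline{xJx}$ is full in $J$. It suffices to show that $D$ has no non-zero unital quotient.

Suppose it has one. Then there is an ideal $K\subsetneq J$ such that the image of $D$ in $J/K$ has a unit $q$. In $E/K$ we have $(1-q)xj=0$ for all $j\in J$, because $xjj^*x\in D$. Lift $qx\in J/K$ to $k\in J$, and put $x'=x-k$. Then $p(x')=p(x)$ and $x'J\subseteq K$. Essentiality gives $J\subseteq\overline{Bx'B}$. Hence $J=J^2\subseteq K$, a contradiction.

*The "if" direction of part 2.* Let $\mathfrak e$ be $\Theta$-full, $x\in E_+$ and $b\in\Theta(p(x))_+$. Let $\mathcal I$ be the ideal of $\mathcal M(B)$ generated by $\sigma(x)$. Then $b^\infty\in\mathcal I+B$. The isometries $S_k=\sum_nt_{n+k}t_n^*$ satisfy $S_k^*b^\infty S_k=b^\infty$, and $S_k^*gS_k\to0$ for $g\in B$. So $b^\infty\in\mathcal I$.

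Fix $\delta>0$, and put $c=(b-\delta)_+$ and $J=\overline{BcB}$. We let multipliers of $B$ act on $J$. By (H2) there are $y_n\in\overline{cJ}$ with $\sum y_n^*y_n=1$ strictly in $\mathcal M(J)$. Then $V=\sum t_ny_n$ is an isometry in $\mathcal M(J)$, and
$$V^*b^\infty V=\sum y_n^*by_n\ge\delta1 .$$
So $\sigma(x)$ is full in $\mathcal M(J)$, say $1=\sum_{i=1}^mz_i^*\sigma(x)z_i$.

The map $\zeta\mapsto(x^{1/2}z_i\zeta)_i$ is an adjointable isometry $J\to(\overline{xJ})^m$. By (H1), $\overline{xJ}\cong QJ$ for a projection $Q\in\mathcal M(J)$, and this isometry shows that $Q$ is full. The corona factorisation property gives $\overline{xJ}\cong J$. The vector $v\in\overline{xJ}$ corresponding to $c^{1/2}$ satisfies $v^*v=c$. As $\delta$ was arbitrary, $b\precsim x$.

*Test extensions.* Let $H$ be a countably generated Hilbert $B$-module, and let $J$ be the closed span of its inner products. By (H1), $H\cong PB$ for a projection $P\in\mathcal M(B)$. Let $\mathfrak e_H$ be the trivial extension of $\mathbb C$ given by $1\mapsto P$, and put $\Theta(\mathbb C)=J$.

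We claim that if $\mathfrak e_H$ has $\Theta$-comparison, then $\mathcal K(H)\cong PBP$ is stable. Let $b,e\in(PBP)_+$ satisfy $eb=b$; such elements $b$ are dense in $(PBP)_+$. Apply comparison to the lift $(P-e)^2$ of $1$, and multiply the resulting vector by $P$ on the right. This gives $v\in PBP$ with $bv=0$ and $v^*v$ arbitrarily close to $b$. Then $(v^*v)(vv^*)$ is arbitrarily small. By the Hjelmborg–Rørdam criterion [HR, Theorem 2.1 and Proposition 2.2], a $\sigma$-unital algebra admitting such elements $v$ is stable.

*The "only if" direction of part 1.* Let $D\subseteq B$ be hereditary without non-zero unital quotients, and take $H=\overline{DB}$. Then $PBP\cong D$. For $k\in B$, let $K=\overline{B(P+k)B}$. The image of $P$ in $\mathcal M(B/K)$ lies in $B/K$, so $PBP/PKP$ is unital or zero. It must be zero, so $J\subseteq K$. Thus $\mathfrak e_H$ is $\Theta$-essential. By hypothesis and the claim, $D$ is stable.

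*The "only if" direction of part 2.* Let $J$ be an ideal of $B$ and $Q\in\mathcal M(J)$ a full projection, say $1=\sum_{i=1}^mz_i^*Qz_i$. Take $H=QJ$. For $b\in J_+$, the adjointable maps
$$T_i:B\to H\cong PB,\qquad T_i\zeta=Qz_i(b^{1/2})^\infty\zeta,$$
satisfy $\sum T_i^*T_i=b^\infty$. So $b^\infty$ lies in the ideal of $\mathcal M(B)$ generated by $P$, and $\mathfrak e_H$ is $\Theta$-full. By hypothesis and the claim, $\mathcal K(H)$ is stable. Hence $H\cong\ell^2(H)\cong J$, by (H2) applied over $J$. This means that $Q\sim1$. ∎
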